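\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}
\title[Quasiconformal models for surface homeomorphisms]{Extremal quasiconformal models\\ for surface homeomorphisms of finite entropy}
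\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the essential factor of a surface homeomorphism in a relative pseudo-Anosov class has finite topological entropy $h$ if and only if it is also the essential factor of a quasiconformal homeomorphism. The least possible dilatation is exactly $e^{2h}$, and it is attained. No regularity is assumed. This extends the Thurston--Bers theorem from isotopy classes to essential factors. Two examples show that the conclusion is optimal: the model cannot in general be chosen bi-Lipschitz, and the factor need not itself be conjugate to a quasiconformal map.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A pseudo-Anosov map with stretch factor $\lambda$ solves two extremal problems in its isotopy class. It has the least topological entropy, $\log\lambda$, and it has the least quasiconformal dilatation, $\lambda^2$, over all complex structures \cite{FLP,Bers}. This model depends only on the isotopy class. Garc\'ia-Sassi \& Tal \cite{GT1,GT2} have attached a much finer model to each homeomorphism in the class, its \emph{essential factor}, which remembers the rotation set and the translation length on the fine curve graph. Its construction is purely topological, and it comes with no geometry. We ask whether it also solves an extremal problem, with its entropy in the role of $\log\lambda$.

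When the original map is a $C^\infty$ diffeomorphism, Crovisier, Garc\'ia-Sassi, Lima \& Tal \cite{CGLT} identified this entropy as that of one homoclinic class, and showed that a unique measure attains it. They work on the diffeomorphism, where the theory of Buzzi, Crovisier \& Sarig \cite{BCS} is available, since the factor has no differentiable structure to offer. For a general homeomorphism there is no smooth map to go back to.

In this work we construct a regular extension from the topological dynamics alone. The extension is quasiconformal, so it is H\"older continuous and differentiable almost everywhere. Infinite entropy is the only obstruction to its existence, and the entropy determines its optimal dilatation.

Throughout, surfaces are closed, connected and oriented, and their homeomorphisms preserve the orientation. A continuous surjection with connected fibres is \emph{monotone}. The maximal dilatation of a quasiconformal map $F$ is denoted by $K(F)$.

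Let $S$ have genus at least one, and let $f:S\to S$ be a homeomorphism isotopic to a pseudo-Anosov map, possibly relative to a finite invariant set. On the torus this includes the Anosov classes, and the maps isotopic to the identity whose rotation set has nonempty interior. A continuum is \emph{dynamically bounded} if it has a compact lift to the universal cover whose iterates, positive and negative, have bounded diameters. Collapsing the maximal such continua gives the essential factor $g$, with $\pi\circ f=g\circ\pi$. We quote the following from \cite[Theorems A and B]{GT2}. The quotient can be identified with $S$ so that $\pi$ is monotone and homotopic to the identity, no nontrivial continuum is dynamically bounded for $g$, and the periodic points of $g$ are dense.

\begin{mainthm}[\bf Extremal model of the essential factor]\label{thm:A}
Let $f:S\to S$ be a homeomorphism isotopic to a pseudo-Anosov map relative to a finite set, and let $g$ be its essential factor. Then $\htop(g)<\infty$ if and only if $g$ is conjugate to the essential factor of a quasiconformal homeomorphism $F$ of a Riemann surface. In this case
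\[
 \htop(g)=\min_F\ \tfrac12\log K(F),
\]
where the minimum is over all such $F$, and is attained.
\end{mainthm}

Since $\htop(g)\le\htop(f)$, every $f$ of finite entropy has the same essential dynamics as an $e^{2\htop(f)}$-quasiconformal map. When $f$ is itself pseudo-Anosov, the formula is that of Thurston and Bers.

We deduce Theorem~\ref{thm:A} from a statement that holds in every genus, including zero. Let $\Phi$ be pseudo-Anosov relative to a finite set $P_0$ with $\chi(S\setminus P_0)<0$, let $\lambda$ be its stretch factor, and let $\cH$ be the set of homeomorphisms isotopic to $\Phi$ relative to $P_0$. Let $Y$ be the universal cover of the orbifold obtained by making each point of $P_0$ a cone point of order four. We call $g\in\cH$ \emph{infinitely cw-expansive relative to $P_0$} if, under a lift of $g$, the iterates of every nontrivial continuum of $Y$ have unbounded diameters.

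\begin{mainthm}[\bf Entropy and dilatation]\label{thm:B}
Let $g\in\cH$ be infinitely cw-expansive relative to $P_0$, with dense periodic points, and let $h=\htop(g)\le\infty$. Then:
\begin{enumerate}[\rm (1)]
\item If $g$ is a monotone factor of a quasiconformal homeomorphism $F$ of a closed Riemann surface, then $K(F)\ge e^{2h}$.
\item If $h<\infty$, there are a complex structure on $S$, a map $F\in\cH$ with $K(F)=e^{2h}$, and a monotone map $\psi:S\to S$ homotopic to the identity such that $\psi\circ F=g\circ\psi$. Moreover, $F$ is a uniform limit of pseudo-Anosov maps relative to finite sets.
\item $h=\sup\frac1m\log\Lambda$, over all $m\ge1$ and all finite sets $Q\supset P_0$ fixed by $g^m$ such that $g^m$ is isotopic relative to $Q$ to a pseudo-Anosov map with stretch factor $\Lambda$.
\item If $h=\log\lambda$, then $g$ is conjugate to $\Phi$.
\end{enumerate}
\end{mainthm}

One might hope to replace ``quasiconformal'' by a stronger regularity, or $\psi$ by a conjugacy, at the price of a worse constant. Neither is possible.

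\begin{mainthm}[\bf Optimality]\label{thm:C}
There are homeomorphisms of $\T^2$ as in Theorem~\ref{thm:A}, whose essential factors $g_1,g_2$ have finite entropy, such that:
\begin{enumerate}[\rm (1)]
\item $g_1$ is not a monotone factor of any bi-Lipschitz homeomorphism of $\T^2$. In particular, it is not the essential factor of a $C^1$ diffeomorphism.
\item $g_2$ is not topologically conjugate to any quasiconformal map.
\end{enumerate}
\end{mainthm}

We do not claim that the extremal map $F$ is unique, nor that it preserves a quadratic differential. We also leave open whether the phenomenon in Theorem~\ref{thm:C}(2) occurs for factors of $C^\infty$ diffeomorphisms; our example comes from a bi-Lipschitz map.

\subsection{Origins and related results}
The search for models whose expansion is dictated by the entropy goes back to the constant slope maps of Milnor \& Thurston \cite{MT}. On surfaces it was taken up by de Carvalho \cite{dC}, whose generalized pseudo-Anosov maps are Teichm\"uller models for certain maps described by graph maps. De Carvalho \& Hall \cite{dCH1,dCH2} built such models in the unimodal family and used quasiconformal compactness to take limits of sequences of pseudo-Anosov maps. We owe to them the idea of looking for a model as such a limit. For diffeomorphisms, see also the zero-entropy quotient of de Carvalho \& Paternain \cite{dCP}, and the conjecture of Boyland, de Carvalho \& Hall \cite{BdCH} on its structure. These works start from one-dimensional or smooth dynamics. Here only a homeomorphism is given.

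Our main tools are Handel's global shadowing \cite{Handel1} and the map into a product of two real trees that Fathi \cite{Fathi} associated to it, after Franks \cite{Franks}. This map also underlies \cite{Militon,GT2,CRRU2}. The compactness argument in Teichm\"uller space is due to Bers \cite{Bers}.

Some parts of Theorem~\ref{thm:B} have smooth precedents. Kwakkel \& Markovic \cite{KM} bound the entropy of a $C^{1+\alpha}$ diffeomorphism by the growth of its dilatation, as in item (1). Meiwes \cite{Meiwes} recovers the entropy of such a diffeomorphism from the braids of its periodic orbits, as in item (3). Item (4) implies that a homeomorphism of minimal entropy in a pseudo-Anosov class is \emph{monotonically} semiconjugate to the pseudo-Anosov map. The semiconjugacy is due to Handel \cite{Handel2}, and its monotonicity was proved for $C^\infty$ diffeomorphisms by Carrasco, Rodriguez Hertz, Rodriguez Hertz \& Ures \cite{CRRU1}. The last step in the proof of Theorem~\ref{thm:C}(2) is the length--area argument of He \& Schramm \cite{HS} for circle packings.

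\subsection{Outline of the argument}
Increasingly dense sets of periodic orbits of $g$ determine pseudo-Anosov maps $\phi_n$ of dilatation at most $e^{2h}$. After conjugacy they subconverge to a quasiconformal map $F$. The difficulty is to recover $g$ from $F$, because the conjugacies are not equicontinuous and $F$ could a priori have more, or less, dynamics than $g$.

We measure all maps of $\cH$ with the same ruler, the pair of trees of $\Phi$ (Section~\ref{sec:prelim}). A homological argument in the plane shows that marked points which are close for $\phi_n$, in this sense, are close in $S$. The convexity of flat geodesics gives the converse, and shows that every point is close for $\phi_n$ to a marked point (Section~\ref{sec:approx}). These estimates are uniform in $n$ and produce $\psi$ in the limit. The growth of lengths of curves gives the opposite bound on the dilatation (Section~\ref{sec:proofB}). Section~\ref{sec:proofA} treats the essential factor, and Section~\ref{sec:examples} derives Theorem~\ref{thm:C} from linking numbers.

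\section{Branched covers and shadowing coordinates}\label{sec:prelim}

Let $P\subset S$ be finite with $\chi(S\setminus P)<0$. The orbifold with cone points of order four at $P$ is hyperbolic. Its universal cover $Y_P$ is a plane, and its deck group $\Gamma_P$ is a cocompact Fuchsian group. Homeomorphisms preserving $P$, and isotopies relative to $P$, lift to $Y_P$.

Let $\phi$ be pseudo-Anosov relative to $P$, with stretch factor $\Lambda$; one-prong singularities are allowed at $P$. Its flat metric lifts to a proper CAT(0) metric $d$ on $Y_P$. Let $T_u$ be the space of lifted stable leaves, where a singular leaf includes all its separatrices, with the distance $d_u$ given by the transverse measure. Define $(T_s,d_s)$ in the same way from the unstable leaves. Both are real trees. We write $\pr_u,\pr_s$ for the projections, and also $d_u,d_s$ for the induced pseudo-distances on $Y_P$. We recall that
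\[
 \max(d_u,d_s)\le d\le d_u+d_s,
\]
that a lift of $\phi$ multiplies $d_u$ by $\Lambda$ and $d_s$ by $\Lambda^{-1}$, and that a flat geodesic projects, in each tree, onto the segment joining the projections of its endpoints. We collect the other classical facts that we use.

\begin{theorem}\label{thm:classical}
Let $f$ be a homeomorphism isotopic to $\phi$ relative to $P$.
\begin{enumerate}[\rm (1)]
\item $\htop(f)\ge\log\Lambda$.
\item Let $\wh f,\wh\phi$ be lifts to $Y_P$ joined by a lift of the isotopy. For every $z\in Y_P$ there is $y\in Y_P$ with $\sup_{k\in\Z}d(\wh f^ky,\wh\phi^kz)<\infty$.
\item $\phi$ is $\Lambda^2$-quasiconformal for the complex structure of its flat metric. If $f$ is $\Lambda^2$-quasiconformal for some complex structure, then it is conjugate to $\phi$ by a homeomorphism isotopic to the identity relative to $P$.
\item Let $X_n$ be points of the Teichm\"uller space of $(S,P)$ that $\phi$ moves by a bounded distance. Then there are integers $j_n$ such that $\phi^{j_n}X_n$ has a convergent subsequence.
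\end{enumerate}
\end{theorem}

Items (1) and (2) are \cite[Expos\'e 10]{FLP} and \cite{Handel1} when $P=\emptyset$. The general case follows by passing to the closed surface $Y_P/\Gamma'$, where $\Gamma'$ is a torsion-free characteristic subgroup of finite index; finite-to-one factor maps preserve entropy. Item (3) is \cite{Bers} together with \cite[Expos\'e 12]{FLP}.

We recall the proof of (4). If $X_n$ had a very short closed geodesic $c$, then many consecutive iterates of $c$ would be short, hence disjoint or equal, and $\phi$ would be reducible. By Mumford's compactness theorem, $X_n=\theta_nX_n'$ with $\theta_n$ mapping classes and $X'_n$ bounded. The classes $\theta_n^{-1}\phi\theta_n$ move $X_n'$ by a bounded distance, so they are all equal along a subsequence. Then $\theta_n\theta_1^{-1}$ commutes with $\phi$, and $\langle\phi\rangle$ has finite index in its centralizer \cite{McC}. This gives (4).

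\medskip
\noindent{\sc Shadowing coordinates:}
From now on $Y=Y_{P_0}$ and $\Gamma=\Gamma_{P_0}$, and the metric and trees are those of $\Phi$. We give $S$ the quotient metric, and write $\wt P\subset Y$ for the preimage of $P\subset S$. Fix a lift $\wt\Phi$. Each $f\in\cH$ has a unique lift $\wt f$ at bounded distance from $\wt\Phi$, obtained by lifting an isotopy. Uniformly close homeomorphisms that agree on a finite set are isotopic relative to it, by a small isotopy. Hence $\cH$ is closed in the group of homeomorphisms, and $f_n\to f$ in $\cH$ implies $\wt f_n^{\pm1}\to\wt f^{\pm1}$ uniformly. Following Fathi \cite{Fathi}, put
\[
 \tau_u^f=\lim_{k\to+\infty}\wt\Phi^{-k}\circ\pr_u\circ\wt f^k,\qquad
 \tau_s^f=\lim_{k\to-\infty}\wt\Phi^{-k}\circ\pr_s\circ\wt f^{k},\qquad
 \tau^f=(\tau^f_u,\tau^f_s).
\]
The values lie in the completed trees, whose product carries the maximum metric.

\begin{lemma}\label{lem:tau}
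Let $f,f'\in\cH$.
\begin{enumerate}[\rm (1)]
\item $\tau^f$ is $\Gamma$-equivariant, uniformly continuous, at bounded distance from $(\pr_u,\pr_s)$, and satisfies $\tau^f\wt f=\wt\Phi\tau^f$. If $f_n\to f$ in $\cH$, then $\tau^{f_n}\to\tau^f$ uniformly.
\item $\tau^f(x)=\tau^{f'}(x')$ if and only if $d(\wt f^kx,\wt f'^kx')$ is bounded for $k\in\Z$. A compact set has iterates of bounded diameter if and only if $\tau^f$ is constant on it.
\item $\tau_u^{f'}\wt f'^{-k}\wt f^k\to\tau_u^f$ uniformly as $k\to+\infty$, and $\tau_s^{f'}\wt f'^{-k}\wt f^k\to\tau_s^f$ uniformly as $k\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consecutive terms in the limits differ by at most $C\lambda^{-|k|}$, where $C$ depends only on the distances from $\wt f^{\pm1}$ to $\wt\Phi^{\pm1}$. This gives (1). Item (2) follows because $\wt\Phi$ expands $T_u$ and $\wt\Phi^{-1}$ expands $T_s$. For (3), write $\tau_u^{f'}\wt f'^{-k}\wt f^k=\wt\Phi^{-k}\tau^{f'}_u\wt f^k$ and use that $\tau_u^{f'}$ is at bounded distance from $\pr_u$. The other coordinate is symmetric.
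\end{proof}

For $f\in\cH$ we define a $\Gamma$-invariant pseudo-distance on $Y$ by
\[
 \ell_f(x,y)=\inf\{\diam\tau^f(\gamma):\gamma\text{ is a path from }x\text{ to }y\}.
\]
It satisfies $\ell_f(\wt fx,\wt fy)\le\lambda\ell_f(x,y)$, it tends to zero uniformly with $d(x,y)$, and $\ell_{f_n}\to\ell_f$ uniformly when $f_n\to f$. Sets with bounded $\tau^f$-image are bounded. Taking a Hausdorff limit of paths, we see that if $\ell_f(x,y)=0$, then $x,y$ lie in a continuum on which $\tau^f$ is constant.

Until the end of Section~\ref{sec:proofB}, $g$ is as in Theorem~\ref{thm:B}. By Lemma~\ref{lem:tau}(2), $\tau^g$ is not constant on any nontrivial continuum. This property is uniform.

\begin{lemma}\label{lem:light}
For every $\eps>0$ there is $\eta>0$ such that every connected set $C\subset Y$ with $\diam\tau^g(C)\le\eta$ has diameter less than $\eps$.
\end{lemma}

\begin{proof}
Otherwise there are connected sets $C_n$ with $\diam C_n\ge\eps$ and $\diam\tau^g(C_n)\to0$. Their diameters are bounded, so $\Gamma$ moves them into a fixed compact set. A Hausdorff limit of their closures is a nontrivial continuum on which $\tau^g$ is constant.
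\end{proof}

\section{Pseudo-Anosov approximations}\label{sec:approx}

An isotopy relative to a dense finite set may move a path a long way. We will only control one coordinate of the path at a time, using a different isotopy for each coordinate. The next lemma shows that this is enough.

\begin{lemma}\label{lem:two}
For every $\eps>0$ there is $\delta>0$ with the following property. Let $E\subset Y$ be $\delta$-dense, let $\gamma$ be a path from $a\in E$ to $b\in E$, and let $w_u,w_s$ be homeomorphisms of $Y$ isotopic to the identity relative to $E$. If
\[
 \diam\tau^g_u(w_u\gamma)<\delta\quad\text{and}\quad\diam\tau^g_s(w_s\gamma)<\delta,
\]
then $d(a,b)<\eps$.
\end{lemma}

\begin{proof}
Take $\eta$ from Lemma~\ref{lem:light}. Choose $\delta<\eta/4$ so that points at distance at most $\delta$ have $\tau^g$-images at distance less than $\eta/4$. For $*=u,s$ let
\[
 U_*=\{x\in Y:d_*(\tau^g_*x,\tau^g_*a)<\eta/2\}.
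\]
This open set contains the path $w_*\gamma$, which goes from $a$ to $b$. Consider the cycle $\sigma=w_u\gamma-w_s\gamma$.

Let $x\notin U_u\cup U_s$. The closed ball $B$ of radius $\delta$ about $x$ is connected, misses both paths, and contains a point $e\in E$. Since $w_u(e)=e$, this point is not on $\gamma$. The two isotopies then deform both paths to $\gamma$ inside $Y\setminus\{e\}$, with fixed endpoints. So $\sigma$ has winding number zero about $e$, and therefore about $x$.

A cycle in a planar open set is a boundary if its winding number vanishes at every point of the complement. Hence $[\sigma]=0$ in $H_1(U_u\cup U_s)$. The Mayer--Vietoris boundary map sends $[\sigma]$ to $[b]-[a]\in H_0(U_u\cap U_s)$. Thus $a$ and $b$ lie in one component of $U_u\cap U_s$, and this component has diameter less than $\eps$ by Lemma~\ref{lem:light}.
\end{proof}

The class of $g$ relative to a finite invariant set can be reducible. We remove the reduction as follows.

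\begin{lemma}\label{lem:piece}
Let $P\supset P_0$ be a finite $g$-invariant set. There are disjoint closed disks whose interiors cover $P$, a homeomorphism $g'$ isotopic to $g$ relative to $P$ which permutes them, and a set $P_0\subset Q\subset P$ with exactly one point in each disk, such that the following holds. A homeomorphism $g''$ which preserves $Q$ and equals $g'$ outside the disks is isotopic relative to $Q$ to a pseudo-Anosov map $\phi\in\cH$.
\end{lemma}

\begin{proof}
Consider families of disjoint closed disks whose interiors cover $P$, each meeting $P$ and containing at most one point of $P_0$, which are permuted by some $g'$ isotopic to $g$ relative to $P$. Small disks around the points of $P$ form such a family. Take a family $\mathcal D$ of least cardinality, and choose $Q$ and $g''$ accordingly. By the Alexander trick, $g''\in\cH$. In particular $g''$ is not of finite order up to isotopy.

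Suppose that $g''$ has a reducing multicurve $R$ in $S\setminus Q$. We can take $R$ disjoint from the disks. Since $\Phi$ is irreducible, each component of $R$ bounds a disk with at most one point of $P_0$. This disk contains at least two members of $\mathcal D$. Any two such disks are nested or disjoint, because $\chi(S\setminus P_0)<0$. The multicurves $R$ and $g'(R)=g''(R)$ are isotopic in $S\setminus Q$, hence in the complement of the members of $\mathcal D$. So the outermost disks bounded by $R$, together with the members of $\mathcal D$ outside them, form a smaller family of the same kind. This is a contradiction, and the Nielsen--Thurston classification concludes the proof.
\end{proof}

\begin{proposition}\label{prop:approx}
For every $n\ge1$ there are a finite set $Q_n\supset P_0$, a map $\phi_n\in\cH$ which is pseudo-Anosov relative to $Q_n$, and an integer $m_n\ge1$, such that:
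\begin{enumerate}[\rm (1)]
\item $\wt Q_n$ is $1/n$-dense in $Y$, and $d(\wt\phi_na,\wt ga)<1/n$ for all $a\in\wt Q_n$.
\item $g^{m_n}$ fixes $Q_n$ pointwise and is isotopic to $\phi_n^{m_n}$ relative to $Q_n$.
\item The stretch factor $\Lambda_n$ of $\phi_n$ satisfies $\log\Lambda_n\le\htop(g)$, and $\tau^{\phi_n}=\tau^g$ on $\wt Q_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eps=1/(2n)$ and take $\delta<\eps$ from Lemma~\ref{lem:two}. Since periodic points are dense, there is a finite invariant $\delta$-dense set $P\supset P_0$. Apply Lemma~\ref{lem:piece}, and set $Q_n=Q$ and $\phi_n=\phi$. Each disk contains at most one point of $P_0$. So the components of its preimage in $Y$, which we call lifted disks, are compact and have uniformly bounded diameters.

We claim that two points $a,b\in\wt P$ in the same lifted disk satisfy $d(a,b)<\eps$. Join them by a path $\gamma$ in this disk. The maps $w_k=\wt g^{-k}\wt g'^k$ are isotopic to the identity relative to $\wt P$. Each path $\wt g'^k\gamma$ lies in a lifted disk, so
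\[
 \diam\tau^g_u(w_k\gamma)=\lambda^{-k}\diam\tau^g_u(\wt g'^k\gamma)\longrightarrow0\quad\text{as }k\to+\infty.
\]
In the same way, $\diam\tau_s^g(w_k\gamma)\to0$ as $k\to-\infty$. Lemma~\ref{lem:two} proves the claim.

Every point of $\wt P$ shares a lifted disk with a point of $\wt Q$. For $a\in\wt Q$, the points $\wt\phi a=\wt g''a$ and $\wt ga=\wt g'a$ of $\wt P$ share a lifted disk. So the claim gives (1).

Let $m_n=m$ be a common period of $P$. The maps $g'^m$ and $g''^m$ fix $Q$ and agree outside the disks, so they are isotopic relative to $Q$. This gives (2). The first assertion of (3) follows from Theorem~\ref{thm:classical}(1). The second holds because $\wt g^m=\wt\phi^m$ on $\wt Q$.
\end{proof}

We now compare $\ell_{\phi_n}$ with the distance of $Y$, uniformly in $n$. Let $\omega$ be a nondecreasing modulus of continuity of $\tau^g$.

\begin{proposition}\label{prop:compare}
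The following holds.
\begin{enumerate}[\rm (1)]
\item For every $\eps>0$ there is $\delta>0$ such that, if $n>1/\delta$ and $a,b\in\wt Q_n$ satisfy $\ell_{\phi_n}(a,b)<\delta$, then $d(a,b)<\eps$.
\item $\ell_{\phi_n}(a,b)\le\omega(d(a,b))$ for all $a,b\in\wt Q_n$.
\item For every $z\in Y$ there is $a\in\wt Q_n$ with $\ell_{\phi_n}(z,a)\le\omega(1/n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We drop the index $n$ from $\phi_n,Q_n,m_n,\Lambda_n$.

(1) Take $\delta$ from Lemma~\ref{lem:two}, and a path $\gamma$ from $a$ to $b$ with $\diam\tau^\phi(\gamma)<\delta$. For $k\in m\Z$, the map $w_k=\wt g^{-k}\wt\phi^k$ is isotopic to the identity relative to $\wt Q$. By Lemma~\ref{lem:tau}(3), $\diam\tau^g_u(w_k\gamma)<\delta$ and $\diam\tau^g_s(w_{-k}\gamma)<\delta$ for large $k$. Now apply Lemma~\ref{lem:two} with $E=\wt Q$.

\medskip\noindent
(2) and (3). Let $Z=Y_Q$, with the flat metric $d_Z$ and the trees of $\phi$. Since $Q\supset P_0$, there is a branched covering $p:Z\to Y$ over $S$. It is equivariant with respect to a surjection $\Gamma_Q\to\Gamma$, so it is uniformly continuous and coarsely Lipschitz. Lift $\wt\phi^m$ and $\wt g^m$ to maps $\wh\phi$ and $\wh g$ of $Z$, joined by a lift of the isotopy relative to $Q$. Say that $y$ \emph{shadows} $z$ if $d_Z(\wh g^ky,\wh\phi^kz)$ is bounded for $k\in\Z$. A point above $Q$ shadows itself, and every point is shadowed by Theorem~\ref{thm:classical}(2).

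Suppose that $y_i$ shadows $z_i$ for $i=0,1$. Let $\gamma$ be a path from $y_0$ to $y_1$, and let $I=[z_0,z_1]$ be the flat geodesic. We claim that
\begin{equation}\label{eq:tight}
 \tau_*^\phi(pI)\subset\tau^g_*(p\gamma)\qquad\text{for }*=u,s.
\end{equation}
We treat $*=u$; the other case follows by reversing time. Put $t=\tau^\phi_u\circ p$, so that $t\wh\phi=\wt\Phi^mt$. If $x,x'$ lie on one stable leaf of $\wh\phi$, then $d_Z(\wh\phi^kx,\wh\phi^kx')\to0$ as $k\to+\infty$, which forces $t(x)=t(x')$. Thus $t$ factors through the tree of stable leaves of $\wh\phi$. In this tree $I$ projects onto a segment, and that segment lies in the projection of any path with the same endpoints. Therefore $t(I)\subset t(\gamma')$ for every path $\gamma'$ from $z_0$ to $z_1$.

We apply this to $\gamma'=\wh\phi^{-k}\gamma_k$, where $\gamma_k$ is the concatenation of
\[
 [\wh\phi^kz_0,\wh g^ky_0],\qquad \wh g^k\gamma,\qquad[\wh g^ky_1,\wh\phi^kz_1].
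\]
The two geodesics have bounded length, and $\tau_u^\phi$ is at bounded distance from $\tau_u^g$. So $t(\gamma_k)$ lies within a distance $C$, independent of $k$, of the set $\tau^g_u(p\wh g^k\gamma)=\wt\Phi^{mk}\tau^g_u(p\gamma)$. Hence $t(I)$ lies within $C\lambda^{-mk}$ of the compact set $\tau^g_u(p\gamma)$. Letting $k\to+\infty$ proves \eqref{eq:tight}.

For (2), let $\gamma$ be a lift to $Z$ of the geodesic $[a,b]\subset Y$. Its endpoints shadow themselves. By \eqref{eq:tight}, $pI$ is a path from $a$ to $b$ whose $\tau^\phi$-image has diameter at most $\omega(d(a,b))$.

For (3), lift $z$ to $z_0\in Z$ and let $y_0$ shadow $z_0$. Choose $a\in\wt Q$ within $1/n$ of $p(y_0)$. Let $\gamma$ be a lift of $[p(y_0),a]$ starting at $y_0$, and let $y_1=z_1$ be its endpoint. By \eqref{eq:tight}, the path $pI$ gives $\ell_\phi(z,a)\le\omega(1/n)$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:proofB}

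We first bound the entropy of $g$ in terms of any sufficiently regular monotone extension. The first step of the proof is known \cite{Kato,Militon}; we include its short argument.

\begin{proposition}\label{prop:length}
Let $F$ be a homeomorphism of a closed Riemannian surface $X$, and let $\psi:X\to S$ be monotone with $\psi F=g\psi$. Suppose that, for some $C,c\ge0$ and all $k\ge0$, the map $F^k$ is of Sobolev class $W^{1,1}$ and $\int_X\|DF^k\|\le Ce^{ck}$. Then $\htop(g)\le c$.
\end{proposition}

\begin{proof}
\emph{Stable continua.} Let $x\in Y$ and $L=\{y:\tau^g_uy=\tau^g_ux\}$. The component of $x$ in $L$ is unbounded. Otherwise there is a bounded open set $W\ni x$ whose boundary misses $L$. The stable leaf of $\wt\Phi$ through $\wt g^kx$ is unbounded, so it meets $\wt g^k\partial W$ at a point $y_k$. The distance $d_u(\tau^g_uy_k,\tau^g_u\wt g^kx)$ is bounded, because $\pr_uy_k=\pr_u\wt g^kx$. It is also at least $\lambda^kd_u(\tau_u^g\partial W,\tau_u^gx)\to\infty$, a contradiction.

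Fix $\eps>0$ and take $\eta$ from Lemma~\ref{lem:light}. By boundary bumping, $L$ contains a continuum through $x$ whose $\tau^g_s$-image has diameter between $\eta/2$ and $\eta$. Its forward iterates have diameter less than $\eps$, by Lemma~\ref{lem:light}. Its own diameter is bounded below independently of $x$, by uniform continuity of $\tau^g$. Since $Y\to S$ has discrete fibres, the same holds for its projection. Thus every $x\in S$ lies in a continuum $C_x$ of diameter bounded below, with $\diam g^kC_x<\eps$ for all $k\ge0$. The sets $\psi^{-1}(C_x)$ are continua, of diameter larger than some $\delta>0$.

\emph{A grid.} Cover $X$ by finitely many coordinate disks $\{|z_j|<1\}$ such that each $\{|z_j|\le2\}$ has diameter less than $\delta$. Fix $c'>c$. By Fubini's theorem there are radii $1<r_j<2$ such that the union $G$ of the circles $|z_j|=r_j$ satisfies $\length(F^kG)\le C'e^{c'k}$ for all $k\ge0$. Every continuum $\psi^{-1}(C_x)$ meets $G$.

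\emph{Counting.} Let $E$ be a $(k,3\eps)$-separated set for $g$, and choose $z_x\in G\cap\psi^{-1}(C_x)$ for each $x\in E$. The points $\psi(z_x)$ are $(k,\eps)$-separated for $g$. So the points $z_x$ are $(k,\eps')$-separated for $F$, where $\eps'>0$ depends only on $\eps$. On each circle, the arc between two consecutive points has an iterate of order less than $k$ and of length at least $\eps'$. Hence
\[
 \#E\le\#\{\text{circles}\}+\frac1{\eps'}\sum_{i<k}\length(F^iG)\le C''e^{c'k}.
\]
As $\eps>0$ and $c'>c$ are arbitrary, $\htop(g)\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) If $K=K(F)$, then $\|DF^k\|^2\le K^k\operatorname{Jac}F^k$ almost everywhere. By the Cauchy--Schwarz inequality, $\int\|DF^k\|\le K^{k/2}\operatorname{area}(X)$. Proposition~\ref{prop:length} gives $h\le\frac12\log K$.

\medskip\noindent
(2) and (3). Take $\phi_n$ from Proposition~\ref{prop:approx}. Suppose that $\Lambda_n\to\Lambda<\infty$ along a subsequence; this is automatic when $h<\infty$. We will construct $F$ and $\psi$ with $K(F)\le\Lambda^2$, passing freely to further subsequences.

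\emph{The map $F$.} Let $\sigma_n$ be the complex structure of the flat metric of $\phi_n$. Since $\phi_n\in\cH$, the mapping class of $\Phi$ moves $[\sigma_n]$ by at most $\log\Lambda_n$ in the Teichm\"uller space of $(S,P_0)$. Replacing $\sigma_n$ by its image under a power of $\phi_n$ keeps $\phi_n$ $\Lambda_n^2$-quasiconformal, and moves $[\sigma_n]$ by the same power of $\Phi$. By Theorem~\ref{thm:classical}(4), we may therefore assume that $[\sigma_n]$ converges to some $[\sigma]$. So there are maps $v_n:(S,\sigma_n)\to(S,\sigma)$, isotopic to the identity relative to $P_0$, with $K(v_n)\to1$. The maps
\[
 F_n=v_n\phi_nv_n^{-1}\in\cH
\]
are quasiconformal on $(S,\sigma)$, with $\limsup K(F_n)\le\Lambda^2$. By compactness of quasiconformal maps, we may assume that $F_n$ converges uniformly to a homeomorphism $F\in\cH$ with $K(F)\le\Lambda^2$.

\emph{The map $\psi$.} Let $\wt v_n$ be the lift of $v_n$ at bounded distance from the identity. Lemma~\ref{lem:tau}(2) gives $\tau^{F_n}\wt v_n=\tau^{\phi_n}$, so $\wt v_n$ carries $\ell_{\phi_n}$ to $\ell_{F_n}$. By Proposition~\ref{prop:compare}(3), for each $z\in Y$ we can choose $\psi_n(z)\in\wt Q_n$ with
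\begin{equation}\label{eq:address}
 \ell_{F_n}\bigl(z,\wt v_n\psi_n(z)\bigr)\le\omega(1/n).
\end{equation}
The maps $\psi_n$ are not continuous. However, Proposition~\ref{prop:compare}(1) and the uniform convergence $\ell_{F_n}\to\ell_F$ show that, for all sequences $z_n,z_n'\in Y$ and $a_n\in\wt Q_n$,
\begin{equation}\label{eq:unique}
 d(z_n,z'_n)\to0\ \text{ and }\ \ell_{F_n}(z'_n,\wt v_na_n)\to0
 \quad\Longrightarrow\quad d(\psi_n(z_n),a_n)\to0.
\end{equation}
Taking $a_n=\psi_n(z_n')$, we see that the sequence $\psi_n$ is asymptotically equicontinuous. Moreover, by Proposition~\ref{prop:approx}(3) and \eqref{eq:address}, the point $\tau^g\psi_n(z)=\tau^{F_n}\wt v_n\psi_n(z)$ is within $\omega(1/n)$ of $\tau^{F_n}(z)$. So $\psi_n(z)$ is bounded for each $z$. The Arzel\`a--Ascoli argument gives a subsequence converging locally uniformly to a continuous map $\wt\psi:Y\to Y$, and
\begin{equation}\label{eq:taupsi}
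 \tau^g\circ\wt\psi=\tau^F.
\end{equation}

\emph{Equivariance.} For $\theta\in\Gamma$, apply \eqref{eq:unique} with $z_n=z_n'=\theta z$ and $a_n=\theta\psi_n(z)$. We get $\wt\psi\theta=\theta\wt\psi$. Next, \eqref{eq:address} implies
\[
 \ell_{F_n}\bigl(\wt F_nz,\wt v_n\wt\phi_n\psi_n(z)\bigr)\le\lambda\,\omega(1/n).
\]
Apply \eqref{eq:unique} with $z_n=\wt Fz$, $z_n'=\wt F_nz$ and $a_n=\wt\phi_n\psi_n(z)$. By Proposition~\ref{prop:approx}(1), $a_n\to\wt g\wt\psi(z)$. Hence $\wt\psi\wt F=\wt g\wt\psi$.

So $\wt\psi$ induces a map $\psi:S\to S$ with $\psi F=g\psi$. The geodesic homotopy from $\wt\psi$ to the identity is equivariant. Thus $\psi$ is homotopic to the identity, and in particular surjective.

\emph{Monotonicity.} Suppose that $\wt\psi(z)=\wt\psi(z')$. By \eqref{eq:address} and Proposition~\ref{prop:compare}(2),
\[
 \ell_{F_n}(z,z')\le2\omega(1/n)+\omega\bigl(d(\psi_n(z),\psi_n(z'))\bigr)\longrightarrow0.
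\]
Hence $\ell_F(z,z')=0$, and $z,z'$ lie in a continuum $C$ on which $\tau^F$ is constant. By \eqref{eq:taupsi}, $\tau^g$ is constant on the continuum $\wt\psi(C)$, which is therefore a point. So the fibres of $\wt\psi$ are connected. The fibres of $\psi$ are their projections.

\emph{Conclusion.} By item (1) and Proposition~\ref{prop:approx}(3),
\[
 h\le\tfrac12\log K(F)\le\log\Lambda\le h.
\]
This proves (2). It also shows that every finite limit point of $\log\Lambda_n$ equals $h$, so $\log\Lambda_n\to h$ whether or not $h$ is finite. Together with Theorem~\ref{thm:classical}(1), this proves (3).

\medskip\noindent
(4) The map $F$ of item (2) is $\lambda^2$-quasiconformal. By Theorem~\ref{thm:classical}(3), $F=v\Phi v^{-1}$ with $v$ isotopic to the identity relative to $P_0$. Then $\tau^F\wt v=\tau^\Phi=(\pr_u,\pr_s)$ is injective. By \eqref{eq:taupsi}, so is $\wt\psi$, and $\psi v$ conjugates $\Phi$ to $g$.
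\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proofA}

Let $f$ be isotopic to $\Phi$ relative to $P_0$. If $\Phi$ is an Anosov map of the torus and $P_0=\emptyset$, we add a fixed point of $f$ to $P_0$. So we can assume $\chi(S\setminus P_0)<0$. We use Youngs' theorem \cite{Youngs}: a monotone map of a closed surface onto itself is a uniform limit of homeomorphisms.

\begin{lemma}\label{lem:essential}
The essential quotient $\pi$ is injective on $P_0$. The essential factor $g$ is isotopic relative to $\pi(P_0)$ to a conjugate of $\Phi$, and is infinitely cw-expansive relative to $\pi(P_0)$.
\end{lemma}

\begin{proof}
Let $\pi_n\to\pi$ be homeomorphisms. Then $f_n=\pi_nf\pi_n^{-1}\to g$ uniformly. Let $R$ be the union of the boundaries of small disjoint disks around the points of the $g$-invariant set $\pi(P_0)$. The multicurve $g(R)$ is isotopic to $R$ outside some neighbourhood of $\pi(P_0)$. So, for large $n$, $f_n(R)$ is isotopic to $R$ in the complement of $\pi_n(P_0)$. But $f_n$ is irreducible relative to $\pi_n(P_0)$, and $S$ has positive genus. Hence no disk contains two points of $\pi_n(P_0)$, and $\pi$ is injective on $P_0$.

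We can now adjust $\pi_n$ so that $\pi_n=\pi$ on $P_0$. For large $n$, the map $g$ is isotopic to $f_n$, hence to $\pi_n\Phi\pi_n^{-1}$, relative to $\pi(P_0)$.

Finally, the orbifold cover maps to the universal cover of $S$ by a coarsely Lipschitz map with discrete fibres. A nontrivial continuum with bounded iterates in the former would thus give a nontrivial dynamically bounded continuum of $g$.
\end{proof}

By Lemma~\ref{lem:essential} and the density of periodic points, Theorem~\ref{thm:B} applies to $g$. If $g$ is conjugate to the essential factor of a quasiconformal map $F$, then item (1) gives $\htop(g)\le\frac12\log K(F)<\infty$.

Conversely, suppose that $\htop(g)<\infty$, and take $F$ and $\psi$ from item (2). Lift $\psi$ to a semiconjugacy $\overline\psi$ of the universal cover of $S$, at bounded distance from the identity. The fibres of $\overline\psi$ are images of fibres of $\wt\psi$, so they are continua. They have uniformly bounded diameters, are permuted by the dynamics, and are lifts of the fibres of $\psi$. So every fibre of $\psi$ is dynamically bounded for $F$. On the other hand, $\overline\psi$ sends a continuum with bounded iterates to a continuum with bounded iterates, which must be a point. The fibres of $\psi$ are therefore exactly the maximal dynamically bounded continua of $F$. Thus $g$ is the essential factor of $F$, and $K(F)=e^{2\htop(g)}$. \qed

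\begin{corollary}
Let $f$ be as in Theorem~\ref{thm:A}, with $\htop(f)<\infty$.
\begin{enumerate}[\rm (1)]
\item $f$ is isotopic to a map $F$ which is $e^{2\htop(f)}$-quasiconformal for some complex structure and has the same stable translation length on the fine curve graph. If $f$ is isotopic to the identity, then $f$ and $F$ have the same homological rotation set, for suitable lifts.
\item If $\htop(f)=\log\lambda$, then $\Phi$ is a monotone factor of $f$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Theorem C]{GT2}, the invariants in (1) pass unchanged from $f$ and from $F$ to their common essential factor $g$. In (2) we have $\log\lambda\le\htop(g)\le\htop(f)$ by Lemma~\ref{lem:essential} and Theorem~\ref{thm:classical}(1), so Theorem~\ref{thm:B}(4) applies.
\end{proof}

\section{Linking numbers and proof of Theorem \ref{thm:C}}\label{sec:examples}

Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. In this section, maps of $\T^2$ and their lifts to $\R^2$ are denoted by the same letters. Let $G$ be a homeomorphism isotopic to a power of $A$, possibly the identity. For $x\neq y$ in $\R^2$, let $\lk_G(x,y)\in\R$ be the angle from $y-x$ to $Gy-Gx$, counted in turns. We take the determination that is continuous in $(x,y)$ and has absolute value less than $1/2$ when $|x-y|$ is large. Then
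\[
 \lk_{G'G}(x,y)=\lk_{G'}(Gx,Gy)+\lk_G(x,y).
\]
On a set $\{|x-y|\ge c\}$ with $c>0$, the function $\lk_G$ is bounded, and it is small if $G$ is uniformly close to the identity. If $G$ is isotopic to the identity, $\lk_G$ is the angle swept along a lifted isotopy.

\begin{lemma}\label{lem:lk}
Let $\pi$ be a monotone map of $\T^2$, homotopic to the identity, with $\pi f=g\pi$ on $\R^2$. There is a function $\beta$ on $\{\pi x\ne\pi y\}$, bounded on each set $\{|\pi x-\pi y|\ge c\}$ with $c>0$, such that
\[
 \lk_{f^k}(x,y)-\lk_{g^k}(\pi x,\pi y)=\beta(x,y)-\beta(f^kx,f^ky).
\]
In particular, $\lk_f(x,y)=\lk_g(\pi x,\pi y)$ if $x,y$ are fixed and $\pi x\ne\pi y$.
\end{lemma}

\begin{proof}
Let $\pi_n\to\pi$ be homeomorphisms. Since $\pi_n\pi_m^{-1}$ tends to the identity, $\lk_{\pi_n}$ converges uniformly on each set $\{|\pi x-\pi y|\ge c\}$. Let $\beta$ be the limit. Since $\pi_nf^k(g^k\pi_n)^{-1}$ also tends to the identity, $\lk_{\pi_nf^k}-\lk_{g^k\pi_n}\to0$ on these sets. Expanding both terms gives the formula.
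\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Use orthonormal coordinates in which $A(s,t)=(\lambda s,t/\lambda)$, where $\lambda>2$. Fix a large $i_0$. For $i\ge i_0$ let $r_i=\lambda^{-i}/10$, and let $\Omega_i$ be the open disk of centre $x_i=(r_i,r_i)$ and radius $r_i/10$. The sets $A^k\Omega_i$, for $i\ge i_0$ and $|k|\le i$, are pairwise disjoint in $\T^2$.

Fix a smooth function $\chi$, equal to $1$ on $[0,1/20]$ and to $0$ on $[1/15,\infty)$. Let $T$ rotate the circle of centre $x_i$ and radius $\rho<r_i/10$ by $i^3\chi(\rho/r_i)$ turns, and be the identity outside the disks. Then $T$ is an area-preserving homeomorphism, smooth away from $0$, and $\|DT\|\le Ci^3$ on $\Omega_i$. Let $f=AT$, and let $g=g_1$ be its essential factor, with quotient map $\pi$.

\emph{The entropy of $g$ is finite.} After a visit to $\Omega_i$, an orbit avoids all the disks for $i$ iterates. So, in an orbit segment of length $k$, the visits other than the last one contribute a factor at most $C_1^k$ to the derivative. Therefore
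\[
 \|Df^k(x)\|\le C_2^k\sum_{j<k}\|DT(f^jx)\|.
\]
As $\|DT\|$ is integrable and $f$ preserves area, $\int\|Df^k\|$ grows at most exponentially. Proposition~\ref{prop:length} applies.

\emph{Pairs with large linking.} Let $y_i=x_i+(r_i/40,r_i/40)$. On $x_i$ and $y_i$ we have $f^k=A^k$ for $|k|\le i$. Between times $-i$ and $i$, the pair receives $i^3$ turns from $T$ and less than one turn from $A$. So
\[
 \lk_{f^{2i}}(f^{-i}x_i,f^{-i}y_i)=i^3+O(1).
\]
At times $\pm i$ the two points are at distance at least $1/400$. The formulas of Section~\ref{sec:prelim}, with the coordinates $s,t$ in place of $\pr_u,\pr_s$, define Franks' semiconjugacy from $f$ to $A$. It is constant on dynamically bounded continua, so it factors continuously through $\pi$. For large $i_0$ it is within $1/1600$ of the identity. Hence there is $c>0$ with $|\pi f^{\pm i}x_i-\pi f^{\pm i}y_i|\ge c$ for all $i$.

\emph{No bi-Lipschitz extension.} Suppose that $\pi'f'=g\pi'$, with $\pi'$ monotone and $f'$ bi-Lipschitz. After conjugating $f'$ by a linear automorphism, we may assume that $\pi'$ is homotopic to the identity. Let $L$ be the bi-Lipschitz constant of $f'$. Choose $x',y'$ with $\pi'x'=\pi f^{-i}x_i$ and $\pi'y'=\pi f^{-i}y_i$. Applying Lemma~\ref{lem:lk} to $\pi$ and to $\pi'$, we get $\lk_{f'^{2i}}(x',y')=i^3+O(1)$.

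On the other hand, as $y$ moves from $x+w$ to $x+w/2$, its image under $f'$ travels a length at most $L|w|/2$ and stays at distance at least $|w|/(2L)$ from $f'x$. So $\lk_{f'}(x,y)$ changes by at most $L^2$. It follows that
\[
 |\lk_{f'}(x,y)|\le C\bigl(1+\log^+(1/|x-y|)\bigr).
\]
Now $|x'-y'|\ge c'$ for some $c'>0$ independent of $i$, so $|f'^kx'-f'^ky'|\ge c'L^{-2i}$ for $0\le k\le2i$. Summing over $k$ gives $\lk_{f'^{2i}}(x',y')=O(i^2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
\emph{Construction.} Let $P_0=\{e,o\}\subset\T^2$. Take two simple closed curves which together fill $\T^2\setminus P_0$, each bounding a disk that contains $P_0$. Let $f_0$ be the product of a positive twist about the first and a negative twist about the second. By Thurston's construction \cite[Expos\'e 13]{FLP}, $f_0$ is isotopic to a pseudo-Anosov map relative to $P_0$. We take $f_0$ smooth, and use its lift that is the identity near every lift of $P_0$.

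Let $B\not\ni o$ be a small disk around $e$ on which $f_0$ is the identity. Rescale the coordinates on $B$ so that $e=(0,0)$ and $B\supset[-1,2]^2$. Draw a binary tree with straight edges and vertex set
\[
 V=\bigl\{\bigl((j+\tfrac12)2^{-n},2^{-n}\bigr):n\ge0,\ 0\le j<2^n\bigr\}.
\]
The children of the vertex $(n,j)$ are $(n+1,2j)$ and $(n+1,2j+1)$. The tree accumulates only on $I=[0,1]\times\{0\}$. Colour its edges with three colours so that adjacent edges have different colours. Thicken the edges to thin convex disks, in a self-similar way, so that disks of one colour are disjoint and each disk contains only the two endpoints of its edge among the vertices.

For $j=1,2,3$, let $T_j$ be the simultaneous positive Dehn twist in collars of the boundaries of the disks of colour $j$. By self-similarity, $T_j$ can be taken bi-Lipschitz. Let $T_0$ be a smooth positive twist about the boundary of a disk in $\T^2$ which contains $o$ and the root $a_0$, and misses $I$ and all other vertices. Set
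\[
 f=f_0T_0T_1T_2T_3.
\]
Each $T_j$ is supported in a disk with one point of $P_0$, so $f$ is isotopic to $f_0$ relative to $P_0$. Since $f$ is bi-Lipschitz, its essential factor $g=g_2$ has finite entropy.

Lift $B$ to $\R^2$, and lift $o$ to the point that shares a disk of $T_0$ with $a_0$. Every factor of $f$ fixes $V\cup I\cup\{o\}$ pointwise, and $\lk_{f_0}$ is constant on pairs of points of $B$ and on $\{o\}\times B$. So there is an integer $N$ such that, for distinct $a,b\in V\cup\{e\}$,
\begin{equation}\label{eq:pattern}
 \lk_f(a,b)=\begin{cases}N+1&\text{if $a,b$ are adjacent vertices,}\\ N&\text{otherwise,}\end{cases}
 \qquad\text{and}\qquad \lk_f(a_0,o)=\lk_f(e,o)+1.
\end{equation}

\emph{A constraint.} Suppose that $g$ is conjugate to a quasiconformal map of a complex torus. Composing $\pi$ with the conjugacy and an affine map, we may assume that $g$ is quasiconformal on $\R^2$ and that $\pi$ is homotopic to the identity. By quasisymmetry \cite[Chapter 3]{AIM}, there is $H\ge1$ such that $|x-z|\le|y-z|$ implies $|gx-gz|\le H|gy-gz|$. Write $z_a=\pi(a)$. We claim that, for distinct fixed points $a,b,c$ of $f$,
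\begin{equation}\label{eq:constraint}
 \lk_f(a,b)\ne\lk_f(c,b)\quad\Longrightarrow\quad|z_a-z_b|\le H|z_a-z_c|.
\end{equation}
If the inequality fails, then the segment $[z_a,z_c]$ and its image under $g$ lie in a disk that misses $z_b$. They have the same endpoints, so they sweep the same angle about $z_b$. Hence $\lk_g(z_a,z_b)=\lk_g(z_c,z_b)$, and Lemma~\ref{lem:lk} proves the claim.

\emph{A packing.} The segment $I$ is a continuum of fixed points, so $\pi(I)=\{z_e\}$. Translate so that $z_e=0$. By Lemma~\ref{lem:essential}, $z_o\ne0$. Then \eqref{eq:pattern} and \eqref{eq:constraint}, applied to $(a_0,o,e)$, give $z_{a_0}\ne0$. Applied to $(a,b,e)$ and $(b,a,e)$, where $a,b$ are adjacent, they give
\begin{equation}\label{eq:ratio}
 |z_a-z_b|\le H\min(|z_a|,|z_b|),\qquad |z_a|\le(1+H)|z_b|.
\end{equation}
In particular, $z_a\ne0$ for all $a\in V$.

Let $\rho_a$ be the larger of the distances from $z_a$ to the images of the two children of $a$. By \eqref{eq:constraint}, these two distances are within a factor $H$ of each other. For any vertex $c\ne a$, one child of $a$ is neither equal nor adjacent to $c$. So $\rho_a\le H^2|z_a-z_c|$. The open disks $B_a$ of centre $z_a$ and radius $\rho_a/(2H^2)$ are therefore pairwise disjoint.

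Put $\delta_a=\rho_a/|z_a|\le H$. The disk $B_a$ lies in $\{|z_a|/2<|z|<2|z_a|\}$, and its area for the metric $|dz|/|z|$ is at least a constant times $\delta_a^2$. Let $V_R=\{a\in V:|z_a|\ge e^{-R}\}$. Comparing areas, we get for large $R$
\begin{equation}\label{eq:area}
 \sum_{a\in V_R}\delta_a^2\le CR.
\end{equation}

\emph{The contradiction.} Every infinite descending path from the root converges to a point of $I$, so $z_a\to0$ along it. If $b$ is a child of $a$, then \eqref{eq:ratio} gives
\[
 \log\frac{|z_a|}{|z_b|}\le\frac{|z_a-z_b|}{|z_b|}\le(1+H)\delta_a.
\]
Summing until the path first leaves $V_R$, we see that the sum of $\delta_a$ over its vertices in $V_R$ is at least $(R+\log|z_{a_0}|)/(1+H)$. Average over a uniformly random path, which visits a vertex of depth $n(a)$ with probability $2^{-n(a)}$. By \eqref{eq:area} and the Cauchy--Schwarz inequality,
\[
 \frac{R+\log|z_{a_0}|}{1+H}\le\sum_{a\in V_R}2^{-n(a)}\delta_a
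 \le\Bigl(\sum_{a\in V}4^{-n(a)}\Bigr)^{1/2}(CR)^{1/2}=(2CR)^{1/2}.
\]
This is false for large $R$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton Univ. Press, 2009.
\bibitem{Bers} L. Bers, An extremal problem for quasiconformal mappings and a theorem by Thurston, \emph{Acta Math.} 141 (1978), 73--98.
\bibitem{BdCH} P. Boyland, A. de Carvalho and T. Hall, Unimodal measurable pseudo-Anosov maps, arXiv:2306.16059.
\bibitem{BCS} J. Buzzi, S. Crovisier and O. Sarig, Measures of maximal entropy for surface diffeomorphisms, \emph{Ann. of Math.} 195 (2022), 421--508.
\bibitem{CRRU1} P. D. Carrasco, F. Rodriguez Hertz, J. Rodriguez Hertz and R. Ures, Entropy and semiconjugacy on surfaces, arXiv:2609.03390.
\bibitem{CRRU2} P. D. Carrasco, F. Rodriguez Hertz, J. Rodriguez Hertz and R. Ures, Entropy and periodic points in pseudo-Anosov isotopy classes, arXiv:2610.26230.
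\bibitem{CGLT} S. Crovisier, A. Garc\'ia-Sassi, Y. Lima and F. Tal, Measures of maximal entropy for monotone factors of smooth surface diffeomorphisms, arXiv:2611.07236.
\bibitem{dC} A. de Carvalho, Extensions, quotients and generalized pseudo-Anosov maps, arXiv:math/0204119.
\bibitem{dCH1} A. de Carvalho and T. Hall, Unimodal generalized pseudo-Anosov maps, \emph{Geom. Topol.} 8 (2004), 1127--1188.
\bibitem{dCH2} A. de Carvalho and T. Hall, Paper folding, Riemann surfaces and convergence of pseudo-Anosov sequences, \emph{Geom. Topol.} 16 (2012), 1881--1966.
\bibitem{dCP} A. de Carvalho and M. Paternain, Monotone quotients of surface diffeomorphisms, \emph{Math. Res. Lett.} 10 (2003), 603--619.
\bibitem{Fathi} A. Fathi, Homotopical stability of pseudo-Anosov diffeomorphisms, \emph{Ergodic Theory Dynam. Systems} 10 (1990), 287--294.
\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67, 1979.
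\bibitem{Franks} J. Franks, Anosov diffeomorphisms, \emph{Proc. Sympos. Pure Math.} 14 (1970), 61--93.
\bibitem{GT1} A. Garc\'ia-Sassi and F. Tal, Fully chaotic conservative models for some torus homeomorphisms, arXiv:2404.02341.
\bibitem{GT2} A. Garc\'ia-Sassi and F. Tal, Essential factors for surface homeomorphisms, arXiv:2610.16743.
\bibitem{Handel1} M. Handel, Global shadowing of pseudo-Anosov homeomorphisms, \emph{Ergodic Theory Dynam. Systems} 5 (1985), 373--377.
\bibitem{Handel2} M. Handel, Entropy and semi-conjugacy in dimension two, \emph{Ergodic Theory Dynam. Systems} 8 (1988), 585--596.
\bibitem{HS} Z.-X. He and O. Schramm, Hyperbolic and parabolic packings, \emph{Discrete Comput. Geom.} 14 (1995), 123--149.
\bibitem{Kato} H. Kato, Concerning continuum-wise fully expansive homeomorphisms of continua, \emph{Topology Appl.} 53 (1993), 239--258.
\bibitem{KM} F. Kwakkel and V. Markovic, Topological entropy and diffeomorphisms of surfaces with wandering domains, arXiv:0910.1316.
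\bibitem{McC} J. McCarthy, Normalizers and centralizers of pseudo-Anosov mapping classes, preprint, 1982.
\bibitem{Meiwes} M. Meiwes, Topological entropy and orbit growth in link complements, preprint, 2023.
\bibitem{Militon} E. Militon, Generalized foliations for homeomorphisms isotopic to a pseudo-Anosov homeomorphism, preprint, 2024.
\bibitem{MT} J. Milnor and W. Thurston, On iterated maps of the interval, \emph{Lecture Notes in Math.} 1342 (1988), 465--563.
\bibitem{Youngs} J. W. T. Youngs, Homeomorphic approximations to monotone mappings, \emph{Duke Math. J.} 15 (1948), 87--94.
\end{thebibliography}
\end{document}
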